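# Time reversal in thermoacoustic tomography converges whenever the data determine the source

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time reversal Neumann series for the elastic and acoustic wave equations is known to converge when every singularity of the source reaches the detectors within the observation time. We remove this visibility condition. For every observation time, the series converges to the source of least energy that fits the data. It therefore reconstructs every source if and only if the data determine the source uniquely. Inside the body the medium may be trapping, anisotropic and merely bounded measurable. Convergence holds in $H^s$, $s<1$, with no assumption on rays, and in the energy norm under a no-return condition on rays outside the body. This strengthens the convergence theorem of Katsnelson and Nguyen and answers a question of Qian, Stefanov, Uhlmann and Zhao.

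## 1. Introduction

### 1.1 The problem

Consider
$$
Lu:=\rho\,\partial_t^2u-\operatorname{div}(\mathsf C\nabla u)=0\quad\text{in }\mathbb R\times\mathbb R^n,\qquad u(0)=f,\quad \partial_tu(0)=0. \tag{1}
$$
Here $\rho>0$, and $\rho$, $1/\rho$, $\mathsf C$ are real, bounded, measurable functions of $x$. We treat two cases together.

* **Elastic case.** Here $n=3$ and $u$ takes values in $\mathbb C^3$. We assume $\mathsf C_{ijkl}=\mathsf C_{jikl}=\mathsf C_{klij}$ and $\mathsf CG:G\ge c|G+G^T|^2$ for real matrices $G$, with $c>0$.
* **Acoustic case.** Here $n\ge2$, $u$ is scalar, and $\mathsf C$ is a symmetric, uniformly positive definite matrix.

We call the medium *regular* on an open set if it is smooth and isotropic there. Isotropy means $\mathsf C\nabla u=\lambda(\operatorname{div}u)I+\mu(\nabla u+\nabla u^T)$ in the elastic case and $\mathsf C=\mu I$ in the acoustic case. The wave speeds are $c_s=\sqrt{\mu/\rho}$ and, in the elastic case, $c_p=\sqrt{(\lambda+2\mu)/\rho}>c_s$. A *ray* is a unit speed geodesic of $c_s^{-2}dx^2$ or $c_p^{-2}dx^2$.

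Let $\Omega$ be a bounded Lipschitz domain, $\Omega^e=\mathbb R^n\setminus\overline\Omega$, and $\Omega_0\subset\Omega$ a nonempty open set. The source $f$ lies in $H=H_0^1(\Omega_0)$, with the energy norm
$$
\|f\|^2=\int\mathsf C\nabla f:\overline{\nabla f}\,dx .
$$
By the inequalities of Korn and Poincaré, this is equivalent to the $H^1$ norm. The data are
$$
\Lambda f=u|_\Sigma,\qquad \Sigma=[0,T]\times\partial\Omega .
$$

Given $g=\Lambda f$, let $\phi$ solve $\operatorname{div}(\mathsf C\nabla\phi)=0$ in $\Omega$ with $\phi|_{\partial\Omega}=g(T)$. Let $v$ be the finite energy solution of
$$
Lv=0\ \text{ in }(0,T)\times\Omega,\qquad v|_\Sigma=g,\qquad v(T)=\phi,\quad \partial_tv(T)=0. \tag{2}
$$
Define $Ag$ to be the orthogonal projection of $v(0)$ onto $H$, and put $K=I-A\Lambda$. The time reversal series is $\sum_{j\ge0}K^jAg$. Its partial sums are
$$
\sum_{j=0}^{k-1}K^jA\Lambda f=f-K^kf. \tag{3}
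$$

### 1.2 Previous results

The method is due to Stefanov and Uhlmann [SU1]. They proved $\|K\|<1$ for smooth and for piecewise smooth sound speeds under visibility conditions [SU1, SU2].

Tittelfitz [Ti] extended the method to isotropic elasticity, assuming $\sup c_p<3\inf c_s$ and $T$ large. Katsnelson and Nguyen [KN] removed the restriction on the speeds. For smooth isotropic media with $\rho=1$ and $\Omega_0\Subset\Omega$, they proved $\|K\|<1$ under two assumptions:

* *No return:* rays that leave $\Omega$ do not come back.
* *Visibility:* every P-ray and every S-ray starting in $\Omega$ reaches $\partial\Omega$ at some time $|t|<T$.

Visibility is much stronger than uniqueness, and in a trapping medium it fails for every $T$. Qian, Stefanov, Uhlmann and Zhao [QSUZ, §3.4(ii)] describe the acoustic regime of uniqueness without stability as follows: "In this case, $\|K\|=1$, $\|Kf\|<\|f\|$, and we do not know if the Neumann series converges." They raise the same question for trapping and for discontinuous speeds [QSUZ, §§3.6, 5.4].

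Other algorithms are known to converge without visibility, for example Landweber iteration [BGS] and back-and-forth observers [Ha]. To our knowledge, the question for the time reversal series has remained open in both acoustics and elasticity.

### 1.3 New results

Let $N=\ker\Lambda$, and let $P$ be the orthogonal projection of $H$ onto $N$. Then $f^\dagger=f-Pf$ is the source of least energy with the same data as $f$.

**Theorem 1.** *Assume that $\Omega^e$ is connected and that the medium is regular on $\Omega^e$. For every $T>0$ and $f\in H$,*
$$
\sum_{j=0}^\infty K^jA\Lambda f=f^\dagger, \tag{4}
$$
*with convergence weakly in $H$ and strongly in $H^s(\mathbb R^n)$ for every $s<1$.*

For convergence in the energy norm we use the following hypotheses.

* **(G0)** The boundary $\partial\Omega$ is smooth, and the medium is regular on an open neighbourhood $O$ of $\mathbb R^n\setminus\Omega$.
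* **(G1)** A ray that leaves $\Omega$ transversally never re-enters $\Omega$.
* **(G2)** Either $\Omega_0\Subset\Omega$, or every ray tangent to $\partial\Omega$ meets $\overline\Omega$ only at the instant of tangency.

These hold in the setting of [KN] with smooth boundary, *without* the visibility assumption. They also hold in the setting of [QSUZ], where $\Omega_0=\Omega$ is strictly convex and the exterior is homogeneous. They impose no smoothness or isotropy on the compact set $\Omega\setminus O$.

**Theorem 2.** *Assume* (G0)–(G2), *and let $T>0$ be arbitrary.*

**(a)** *The series* (4) *converges in the energy norm for every $f\in H$. In particular,*
$$
f=\sum_{j=0}^\infty K^jA\Lambda f\ \text{ for all }f\in H\quad\Longleftrightarrow\quad\Lambda\text{ is injective}.
$$

**(b)** *As $k\to\infty$, $\|K^kA\Lambda\|_{H\to H}\to0$, and $\|K^k-P\|_{H\to H^s}\to0$ for every $s<1$.*

**(c)** *If $A\Lambda$ is bounded below on $N^\perp$, then $\|K^k-P\|_{H\to H}$ decays geometrically. Otherwise this norm equals $1$ for all $k$, and for every positive sequence $\varepsilon_k\to0$ there is an $f$ with $\|K^kf-Pf\|\ne O(\varepsilon_k)$.*

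We next give an explicit observation time. Call the medium *layered* if it is isotropic and is smooth, up to the boundary from each side, off a closed smooth hypersurface $\Gamma\subset\overline\Omega$. The hypersurface may be empty or disconnected. For $x\in\Omega\setminus\Gamma$, let $d(x)$ be the infimum of $\int_\gamma c_s^{-1}|dx|$ over piecewise smooth curves from $\Omega^e$ to $x$ that meet $\Gamma$ finitely often and transversally. Put
$$
T_0=\sup_{\Omega_0\setminus\Gamma}d .
$$
This time is finite even if the medium is trapping.

**Corollary 3.** *Let the medium be layered, and assume the hypotheses of Theorem 1 or Theorem 2. For every $T>0$, the sum of the series equals $f$ almost everywhere on $\{d\le T\}$. If $T\ge T_0$, the series converges to $f$ in the sense of the respective theorem.*

*The time $T_0$ is optimal for all layered acoustic media, and for layered elastic media with constant $\rho$ and $\mu$: in these media $\Lambda$ is not injective when $T<T_0$.*

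For example, take a homogeneous elastic medium and an ellipsoid $\Omega$ with smallest semi-axis $b$ and largest semi-axis $a$. Let $\Omega_0\Subset\Omega$ contain the centre. Visibility requires $T>a/c_s$, while Corollary 3 requires only $T\ge b/c_s$.

### 1.4 Method

The inequality $\|Kf\|<\|f\|$ does not by itself imply $K^kf\to0$, as weighted shifts show. We prove that the spectrum of $K$ meets the unit circle at most at $1$.

Propagation of singularities shows that the wave generated by an approximate eigenvector with a unimodular eigenvalue does not reach $\partial\Omega$ before time $T$. It does not exclude energy arriving exactly at time $T$, where the data are cut off. We handle this energy by comparing the normal momentum of the free wave with that of the wave reflected at $\partial\Omega$. Multiplication by a unimodular number preserves momentum, whereas reflection changes it by a term of definite sign.

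## 2. The error operator and the proof of Theorem 1

We use finite speed of propagation and the following unique continuation theorem. It is due to Tataru [Ta] in the acoustic case and to Eller, Isakov, Nakamura and Tataru [EINT] in the elastic case. For the global form see also [ET] and [KN, Theorem 3.1].

**(UC)** *Let the medium be regular on a connected open set $G$, and let $d_G$ be the distance in $G$ for the metric $c_s^{-2}dx^2$. Suppose $u\in H^1_{\rm loc}$ solves $Lu=0$ on $(-t_0,t_0)\times G$ and vanishes on $(-t_0,t_0)\times V$, where $V\subset G$ is open and nonempty. Then $u=0$ on $\{|t|+d_G(x,V)<t_0\}$.*

Fix a ball $\mathbb B\supset\overline\Omega$ so large that waves starting in $\overline\Omega$ do not reach $\partial\mathbb B$ for $|t|\le T+1$. Let
$$
E=H_0^1(\mathbb B)\times L^2(\mathbb B),\qquad 
\|(F_0,F_1)\|^2=\int \mathsf C\nabla F_0:\overline{\nabla F_0}+\rho|F_1|^2\,dx .
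$$
Inner products are linear in the first argument. Extending by zero, we regard $E_\Omega=H_0^1(\Omega)\times L^2(\Omega)$ as a closed subspace of $E$. Let $\Pi$ be the orthogonal projection onto it.

Let $U(t)$ and $U_\Omega(t)$ be the unitary wave groups on $E$ and $E_\Omega$, with Dirichlet conditions on $\partial\mathbb B$ and $\partial\Omega$ respectively. Let $J:H\to E_\Omega$ be the isometry $Jf=(f,0)$. For $|t|\le T+1$, the Cauchy data of the solution of (1) are $U(t)Jf$.

The function $\phi$ in (2) is orthogonal to $H_0^1(\Omega)$ for the energy form on $\Omega$. Hence
$$
\Pi U(T)Jf=\big(u(T)|_\Omega-\phi,\ \partial_tu(T)|_\Omega\big).
$$
The solution of (2) is therefore $u|_\Omega$ minus the Dirichlet solution with these Cauchy data at time $T$. This gives
$$
K=J^*U_\Omega(-T)\,\Pi\,U(T)J. \tag{5}
$$
Put $Y=(I-\Pi)U(T)J$. From (5),
$$
\|Kf\|^2\le\|f\|^2-\|Yf\|^2,\qquad 
\langle Kf,f\rangle=\langle U(T)Jf,\,U_\Omega(T)Jf\rangle. \tag{6}
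$$
The inequality is the energy estimate of [SU1].

**Lemma 4.** *Under the hypotheses of Theorem 1, $N=\ker(I-K)=\ker Y$. For $f\in N$, the solution of* (1) *vanishes on $(-T,T)\times\Omega^e$.*

*Proof.* If $\Lambda f=0$, then $Kf=f$. If $Kf=f$, then $Yf=0$ by (6).

Now suppose $Yf=0$. The Cauchy data of $u$ vanish on $\Omega^e$ at time $T$. They also vanish there at time $-T$, because $u$ is even in $t$. We use a connectedness version of the distance peeling argument of [KN].

Let $Z$ be the set of points of $\Omega^e$ having a neighbourhood $V$ such that $u=0$ on $(-T,T)\times V$. This set is open, and it is nonempty by finite speed of propagation.

Let $x\in\Omega^e\cap\overline Z$. By finite speed of propagation from $t=\pm T$, there are $\delta>0$ and a ball $G\subset\Omega^e$ centred at $x$ such that $u=0$ on $\{\,||t|-T|<\delta\}\times G$. Shrink $G$ so that its $d_G$-diameter is less than $\delta$. The set $V=G\cap Z$ is open and nonempty, and $u=0$ on $(-T-\delta,T+\delta)\times V$. By (UC), $u=0$ on $(-T,T)\times G$, so $x\in Z$.

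Since $\Omega^e$ is connected, $Z=\Omega^e$. Taking traces gives $\Lambda f=0$. ∎

A contraction on a Hilbert space has the same fixed vectors as its adjoint. Lemma 4 therefore gives
$$
KP=PK=P,\qquad \overline{\operatorname{ran}(I-K)}=\overline{\operatorname{ran}(I-K^*)}=N^\perp. \tag{7}
$$

*Proof of Theorem 1.* The sequence $h_k=K^k(f-Pf)=K^kf-Pf$ is bounded and lies in $N^\perp$. Summing the inequality in (6) gives $\sum_k\|Yh_k\|^2\le\|f\|^2$. Every weak cluster point of $(h_k)$ thus lies in $\ker Y\cap N^\perp=\{0\}$, so $h_k\rightharpoonup0$. The embedding $H\subset H^s(\mathbb R^n)$ is compact for $s<1$, and (3) completes the proof. ∎

## 3. Free waves and reflected waves

Throughout this section we assume (G0).

### 3.1 Rays

**Lemma 5.** *Assume* (G1).

1. *A ray tangent to $\partial\Omega$ never enters $\Omega$, in either time direction.*
2. *A ray leaving $\Omega$ transversally lies in $\Omega^e$ at all later times.*
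3. *The set $\Omega^e$ is connected.*

*Proof.* (1) In either time direction, a tangent ray is a limit of rays leaving $\Omega$ transversally from the same point. These rays stay in the closed set $\mathbb R^n\setminus\Omega\subset O$.

(2) A first return to $\partial\Omega$ cannot be transversal, by (G1). It cannot be tangential, by (1), since the ray was in $\Omega$ earlier.

(3) Since $n\ge2$, there is exactly one unbounded component. Suppose $G$ is a bounded component. For the metric $c_s^{-2}dx^2$, consider the unit vectors over $G$ whose rays entered $G$ transversally at a time in $(-1,0)$. They form a set of positive Liouville measure. By (2), its images under the flow at times $0,1,2,\dots$ are disjoint and lie over $G$. This is impossible, because the flow preserves the measure and the unit sphere bundle over $G$ has finite measure. ∎

In particular, Lemma 4 and (7) hold under the hypotheses of Theorem 2.

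### 3.2 Normal momentum

For a solution $w$ of the Dirichlet problem in $\Omega$, write $\sigma(w)=(\mathsf C\nabla w)\nu|_\Sigma$ for its traction, where $\nu$ is the outward unit normal.

To justify integrations by parts we mollify solutions in time. The mollified functions are again solutions, and their Cauchy data converge in energy. By elliptic regularity they are smooth over $O$, up to $\partial\Omega$ in the Dirichlet case.

The next lemma is the Rellich multiplier identity, familiar from hidden regularity estimates [LLT]. What matters here is that the same forms $M$ and $R$ occur for both evolutions.

**Lemma 6.** *The traction extends to a bounded map from initial data in $E_\Omega$ to $L^2(\Sigma)$. There are bounded Hermitian quadratic forms $M,R$ on $E$ and a constant $c>0$ with the following property. If $w$ is the Dirichlet solution with initial data $F\in E_\Omega$, then*
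$$
c\|\sigma(w)\|_{L^2(\Sigma)}^2\le M(U_\Omega(T)F)-M(U(T)F)-\int_0^T\!\big[R(U_\Omega(t)F)-R(U(t)F)\big]dt. \tag{8}
$$

*Proof.* Choose a real smooth vector field $X$, compactly supported in $O\cap\mathbb B$, with $X=\nu$ on $\partial\Omega$. Write $Xu=\sum_kX_k\partial_ku$, and let $\nabla$ denote the Jacobian. Set
$$
M(F)=2\operatorname{Re}\int\rho F_1\cdot\overline{XF_0}\,dx,\qquad R(F)=\int \mathfrak r(F)\,dx,
$$
where
$$
\mathfrak r(F)=\Big(\sum_k\partial_k(X_k\mathsf C)\Big)\nabla F_0:\overline{\nabla F_0}
-2\operatorname{Re}\,\mathsf C\nabla F_0:\overline{\nabla F_0\nabla X}-\operatorname{div}(\rho X)|F_1|^2 .
$$
For a solution of $Lu=0$ that is smooth near $\operatorname{supp}X$, the product rule gives
$$
\partial_t\big(2\operatorname{Re}\rho u_t\cdot\overline{Xu}\big)
=\operatorname{div}\Big(2\operatorname{Re}(\mathsf C\nabla u)^T\overline{Xu}+X\big(\rho|u_t|^2-\mathsf C\nabla u:\overline{\nabla u}\big)\Big)+\mathfrak r(u,u_t).
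$$
Integrating over $(0,T)\times\mathbb B$, we obtain
$$
0=M(U(T)F)-M(F)-\int_0^TR(U(t)F)\,dt. \tag{9}
$$

For a mollified Dirichlet solution we have $w_t=0$ and $\nabla w=\partial_\nu w\otimes\nu$ on $\partial\Omega$. The outward flux is therefore $\mathsf C\nabla w:\overline{\nabla w}$. This is at least $c|\sigma(w)|^2$, because $\mathsf C$ is bounded, symmetric and nonnegative. Integrating over $(0,T)\times\Omega$ gives
$$
c\|\sigma(w)\|^2_{L^2(\Sigma)}\le M(U_\Omega(T)F)-M(F)-\int_0^TR(U_\Omega(t)F)\,dt. \tag{10}
$$
The right side is $O(\|F\|^2)$. Thus the traction extends continuously, and (9) and (10) hold for all $F\in E_\Omega$. Subtracting (9) from (10) gives (8). ∎

### 3.3 The defect set

Over $O$, every solution of $Lu=0$ also solves an equation $Qu=0$ with real scalar principal symbol $q$.

In the acoustic case, take $Q=-\rho^{-1}L$ and $q=\tau^2-c_s^2|\xi|^2$.

In the elastic case, put $\kappa=c_p^2-c_s^2$. The principal part of $\rho^{-1}L$ is $\partial_t^2-c_s^2\Delta-\kappa\nabla\operatorname{div}$. Take
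$$
Q=(\partial_t^2-c_p^2\Delta+\kappa\nabla\operatorname{div})\,\rho^{-1}L .
$$
Since $(\nabla\operatorname{div})^2=\Delta\nabla\operatorname{div}$, its principal symbol is $qI$, where
$$
q=(\tau^2-c_p^2|\xi|^2)(\tau^2-c_s^2|\xi|^2).
$$

In both cases $\tau\ne0$ and $\partial_\tau q\neq0$ on the characteristic set. The null bicharacteristics, parametrized by $t$, project to rays.

Pseudodifferential operators below act on $\mathbb R\times O$ and have compactly supported kernels. We use the estimate form of Hörmander's propagation theorem [Hö, §26.1], which holds for systems with real scalar principal symbol (see [De, Hi]).

**(PS)** *Let $\alpha,\beta$ lie on the same null bicharacteristic, and let $B_\alpha$ be of order $0$ and elliptic at $\alpha$. There are $B_\beta$, of order $0$ and elliptic at $\beta$, and $\psi\in C_c^\infty$ such that all $H^1_{\rm loc}$ solutions of $Qu=0$ satisfy*
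$$
\|B_\beta u\|_{H^1}\le C\big(\|B_\alpha u\|_{H^1}+\|\psi u\|_{L^2}\big).
$$

Let $f_j\rightharpoonup0$ in $H$, and let $u_j$ be the corresponding solutions of (1). Then $u_j\rightharpoonup0$ in $H^1_{\rm loc}(\mathbb R^{1+n})$, so $u_j\to0$ in $L^2_{\rm loc}$.

The *defect set* $W\subset T^*(\mathbb R\times O)\setminus0$ of this sequence is defined as follows (compare [Gé]). A point $\alpha$ is not in $W$ if $Bu_j\to0$ in $H^1$ for some $B$ of order $0$ that is elliptic at $\alpha$. The set $W$ is closed and conic, and it has two further properties.

* **(W1)** If $B$ has order $m$ and its microsupport is disjoint from $W$, then $Bu_j\to0$ in $H^{1-m}$. This follows from a microlocal partition of unity and elliptic parametrices.
* **(W2)** The set $W$ is contained in $\{q=0\}$ and is a union of null bicharacteristics. This follows from elliptic regularity and (PS).

Call a characteristic point over $\mathbb R\times\partial\Omega$ *transversal* if its ray is transversal to $\partial\Omega$. We need the standard fact that traces lose no regularity at such points.

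**Lemma 7.** *Every transversal point has a conic neighbourhood with the following property. If $B$ is scalar, of order $0$, and microsupported there, then for some $\psi\in C_c^\infty$ all smooth solutions of $Qu=0$ satisfy*
$$
\|\partial_tBu\|_{L^2(\mathbb R\times\partial\Omega)}\le C\|\psi u\|_{H^1}.
$$

*Proof.* Choose coordinates with $\partial\Omega=\{x_n=0\}$. Modulo a smoothing operator, we may assume that the kernel of $B$ is supported in the coordinate patch.

Transversality means $\partial_{\xi_n}q\ne0$. Near the given point we can therefore write $q=e\,(\xi_n-b(x,\tau,\xi'))$, with $e$ elliptic and $b$ real and homogeneous of degree one. Extend $b$ to a real tangential symbol of order one. Put
$$
y=\partial_tBu,\qquad h=\big(D_{x_n}-b(x,D_t,D_{x'})\big)y .
$$
Since $\tau\ne0$ on the microsupport of $B$, the map $u\mapsto h$ is pseudodifferential of order two [Hö, Theorem 18.1.35]. Its principal symbol is a multiple of $q$, so it has the form $B'Q+B''$ with $B''$ of order one. Hence $\|y\|_{L^2}+\|h\|_{L^2}\le C\|\psi u\|_{H^1}$.

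Because $b$ is real, $b(x,D_t,D_{x'})$ differs from its adjoint by a bounded operator. With norms taken in $L^2(dt\,dx')$, it follows that
$$
\frac{d}{dx_n}\|y(\cdot,x_n)\|^2\le C\big(\|y(\cdot,x_n)\|^2+\|h(\cdot,x_n)\|^2\big).
$$
Since $y$ has compact support, integration over $x_n<0$ proves the lemma. ∎

### 3.4 Comparing the two evolutions

**Lemma 8.** *Let $f_j\rightharpoonup0$ with $\|f_j\|=1$, and let $w_j$ be the Dirichlet solution with initial data $Jf_j$. Let $0<t_0\le T$, and let $W_{t_0}$ be the part of $W$ over $[0,t_0]\times\partial\Omega$.*

1. *If $W_{t_0}$ consists of transversal points, then*
$$
\big|\langle U(t_0)Jf_j,U_\Omega(t_0)Jf_j\rangle-1\big|\le C\|\sigma(w_j)\|_{L^2(\Sigma)}+o(1).
$$
2. *If $W_{t_0}$ is empty, then $U(t_0)Jf_j-U_\Omega(t_0)Jf_j\to0$ in $E$.*

*Proof.* The set $W_{t_0}$ is compact modulo dilations. We can thus choose a finite sum $B$ of operators as in Lemma 7 that equals the identity microlocally near $W_{t_0}$. In case 2, take $B=0$.

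Choose $\chi\in C_c^\infty((-1,T+1)\times(O\cap\mathbb B))$ equal to $1$ near $[0,t_0]\times\partial\Omega$. Since $W$ is closed, we can make its support so small that the microsupport of $S=\chi(I-B)$ is disjoint from $W$.

Put $r_j=Su_j$. As $S$ is scalar, $[L,S]$ has order one. By (W1),
$$
Lr_j=[L,S]u_j\to0\quad\text{in }L^2(\mathbb R^{1+n}).
$$
Also $r_j=0$ for $t\le-1$. The energy inequality therefore gives $\sup_t\|(r_j,\partial_tr_j)(t)\|_E\to0$.

The function $y_j=u_j-r_j$ equals $Bu_j$ near $[0,t_0]\times\partial\Omega$, and $Ly_j=-Lr_j$. Since $\partial_tw_j=0$ on $\partial\Omega$, Green's formula gives
$$
\Big[\big\langle(y_j,\partial_ty_j),(w_j,\partial_tw_j)\big\rangle\Big]_{t=0}^{t=t_0}
=\int_0^{t_0}\!\!\int_{\partial\Omega}\partial_tBu_j\cdot\overline{\sigma(w_j)}
-\int_0^{t_0}\!\!\int_\Omega Lr_j\cdot\overline{\partial_tw_j}.
$$
This identity is first obtained for time mollifications of $u_j$ and $w_j$. It passes to the limit by Lemmas 6 and 7 and the energy inequality.

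The left side is $\langle U(t_0)Jf_j,U_\Omega(t_0)Jf_j\rangle-1+o(1)$. The last integral tends to zero. By Lemma 7, $\partial_tBu_j$ is bounded in $L^2(\Sigma)$. This proves part 1.

If $B=0$, the boundary integral is absent. The inner product of the two unit vectors then tends to $1$, which proves part 2. ∎

## 4. Proof of Theorem 2

**Proposition 9.** *Under* (G0)–(G2), *the spectrum of $K$ contains no point of the unit circle other than possibly $1$.*

*Proof.* Suppose $z$ is in the spectrum, $|z|=1$ and $z\neq1$. Since $\|K\|\le1$, the point $z$ lies on the boundary of the spectrum. It is therefore an approximate eigenvalue: there are unit vectors $f_j$ with $Kf_j-zf_j\to0$. By (6),
$$
Yf_j\to0,\qquad \langle U(T)Jf_j,U_\Omega(T)Jf_j\rangle\to z. \tag{11}
$$
Both vectors in the inner product have norm one, so
$$
U(T)Jf_j-z\,U_\Omega(T)Jf_j\to0\quad\text{in }E. \tag{12}
$$

A weak cluster point $f$ of $(f_j)$ satisfies $Kf=zf$ and $Yf=0$. Lemma 4 gives $Kf=f$, so $f=0$. Thus $f_j\rightharpoonup0$. Let $u_j$, $w_j$ and $W$ be as in Section 3.

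**Step 1. Over $\Sigma$, the set $W$ contains only transversal points with $t=T$.**

Write $U(T)Jf_j=\Pi U(T)Jf_j+Yf_j$, and regard each term as Cauchy data at time $T$. By finite speed of propagation, the first wave vanishes in a fixed neighbourhood of $\{T\}\times\Omega^e$. The second tends to zero in energy. Since $u_j$ is even in $t$, it follows that
$$
W\text{ has no points over }\{\pm T\}\times\Omega^e. \tag{13}
$$
Finite speed of propagation also shows that
$$
W\text{ has no points over }\{0\}\times(O\setminus\overline{\Omega_0}). \tag{14}
$$

Take a characteristic point over $(t_0,x_0)\in\Sigma$, and follow its ray. There are three cases.

* The ray enters $\Omega$ transversally at time $t_0$. By Lemma 5(2), applied to the reversed ray, it lies in $\Omega^e$ at time $-T$.
* The ray is tangent to $\partial\Omega$. By Lemma 5(1), it stays outside $\Omega$. By (G2), either it lies outside $\overline{\Omega_0}$ at time $0$, or it lies in $\Omega^e$ at time $-T$.
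* The ray leaves $\Omega$ transversally. If $t_0<T$, it lies in $\Omega^e$ at time $T$.

All the ray segments used here lie in $\mathbb R^n\setminus\Omega\subset O$. By (W2), (13) and (14), the point can belong to $W$ only in the last case with $t_0=T$.

**Step 2. The two evolutions agree asymptotically before time $T$.**

By Step 1, $W_t$ is empty for $0<t<T$. Lemma 8(2) gives
$$
U(t)Jf_j-U_\Omega(t)Jf_j\to0\quad\text{for each }t\in(0,T). \tag{15}
$$

**Step 3. The traction tends to zero on all of $\Sigma$.**

Apply (8) with $F=Jf_j$. Since $M$ is Hermitian and $|z|=1$, we have $M(zG)=M(G)$ for every $G\in E$. Hence (12) implies
$$
M(U_\Omega(T)Jf_j)-M(U(T)Jf_j)\to0 .
$$
The integrand in (8) is uniformly bounded, and it tends to zero pointwise by (15). By dominated convergence, $\|\sigma(w_j)\|_{L^2(\Sigma)}\to0$.

**Step 4. Conclusion.**

By Step 1, Lemma 8(1) applies with $t_0=T$. Together with Step 3, it gives
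$$
\langle U(T)Jf_j,U_\Omega(T)Jf_j\rangle\to1 .
$$
By (11), $z=1$, a contradiction. ∎

*Proof of Theorem 2.* We use the Katznelson–Tzafriri theorem [KT]: if the spectrum of a contraction $K$ meets the unit circle at most at $1$, then $\|K^k(I-K)\|\to0$. By Proposition 9 it applies here. Since $I-K=A\Lambda$, this is the first assertion of (b).

It follows that $K^kh\to0$ for $h\in\operatorname{ran}(I-K)$. By (7) and $\|K^k\|\le1$, the same holds for all $h\in N^\perp$. Hence $K^k\to P$ strongly, and (3) proves (a).

Taking adjoints gives $\|K^{*k}(I-K^*)\|\to0$. The same argument then shows that $K^{*k}\to P$ strongly. For $s<1$ the inclusion $\iota:H\to H^s(\mathbb R^n)$ is compact, and so is $\iota^*$. Therefore
$$
\|\iota(K^k-P)\|=\|(K^{*k}-P)\iota^*\|\to0 .
$$
This completes (b).

For (c), put $K_0=K|_{N^\perp}$, so that $\|K^k-P\|=\|K_0^k\|$.

Suppose $I-K_0$ is bounded below. Then $1$ is not an approximate eigenvalue of the contraction $K_0$, so it is not in its spectrum. By Proposition 9, the spectral radius of $K_0$ is less than one. This gives geometric decay.

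Otherwise $1$ belongs to the spectrum of $K_0$, and $\|K_0^k\|=1$ for all $k$. The norms of the operators $\varepsilon_k^{-1}K_0^k$ are then unbounded. The uniform boundedness principle provides the required $f$. ∎

## 5. The observation time

*Proof of Corollary 3.* For the convergence statements, it suffices to show that every $f\in N$ vanishes almost everywhere on $\{d\le T\}$. By Lemma 4, the corresponding solution $u$ vanishes on $(-T,T)\times\Omega^e$.

Let $x\in\Omega\setminus\Gamma$ with $d(x)<T$. Choose an admissible curve from $\Omega^e$ to $x$ with travel time less than $T$. Along each piece of the curve that avoids $\Gamma$, (UC) propagates the vanishing of $u$. The time interval shrinks at each end by at most the travel time of that piece.

At a crossing of $\Gamma$, take a ball $G$ of small radius $\epsilon$ centred at the crossing point. The interface divides it into two connected parts $G_\pm$, with the curve arriving from $G_-$. By (UC), $u$ vanishes on all of $G_-$ after a loss of time $O(\epsilon)$. Extend the coefficients smoothly from $G_+$ to $G$. On the time interval where $u=0$ in $G_-$, the function $u$ is also a weak solution in $G$ for the extended coefficients. A second application of (UC) gives $u=0$ on $G$, with a further loss $O(\epsilon)$.

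There are finitely many crossings. For small $\epsilon$ we conclude that $u=0$ near $(0,x)$. Hence $f=0$ almost everywhere on $\{d<T\}$.

It remains to see that $\{d=T\}$ has measure zero. The function $d$ is locally Lipschitz, so $\nabla d=0$ almost everywhere on this set. On the other hand, let $x\in\Omega\setminus\Gamma$ and let $r$ be small. A nearly minimizing curve to $x$ contains a point $y$ with $|y-x|=r$ and $d(y)\le d(x)-r/(2\sup c_s)$. Thus $\nabla d(x)\neq0$ whenever it exists, and the level set is null.

For optimality, let $T<T_0$. Then $V=\{x\in\Omega_0\setminus\Gamma:d(x)>T\}$ is open and nonempty. The function $d$ extends to a Lipschitz function on $\mathbb R^n$ that vanishes outside $\Omega$ and satisfies $c_s|\nabla d|\le1$ almost everywhere. In the acoustic case, the domain of dependence estimate therefore gives $\Lambda f=0$ for all $f\in C_c^\infty(V)$.

In the elastic case with constant $\rho,\mu$, take a nonzero divergence-free $f\in C_c^\infty(V)$. The solution of $\rho u_{tt}=\mu\Delta u$ with data $(f,0)$ stays divergence-free, so it solves (1) for any $\lambda$. It travels with speed $c_s$, and again $\Lambda f=0$. ∎

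**Example: convergence with $\|K\|=1$.** The first alternative in Theorem 2(c) holds under the hypotheses of [KN]. The second also occurs when $\Lambda$ is injective.

Take the homogeneous elastic ellipsoid of Section 1.3, centred at $0$ with longest axis along $e_1$, and let $b/c_s\le T<a/c_s$. By Corollary 3, the series converges to $f$ in energy for every $f\in H$.

Let $f_j$ be the normalization of $\operatorname{curl}(e^{ijx_1}\psi(x)e_2)$, where $0\ne\psi\in C_c^\infty$ is supported sufficiently close to $0$. Then $f_j\rightharpoonup0$ and $u_j(t)=\cos(c_st|D|)f_j$. By Plancherel's theorem,
$$
u_j(t,x)-\tfrac12\big[f_j(x-c_ste_1)+f_j(x+c_ste_1)\big]\to0\quad\text{in }H^1_{\rm loc}.
$$
The bracket vanishes near $\Sigma$, so $W_T$ is empty. Lemma 8(2) and (5) give $Kf_j-f_j\to0$, and hence $\|K^k\|=1$ for every $k$. Thus the strong convergence in Theorem 2(a) cannot in general be improved to convergence in operator norm.
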